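\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\numberwithin{equation}{section}

\begin{document}

\title[Homologically independent loops on surfaces]{A direct proof of the logarithmic bound for homologically independent loops on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balacheff, Parlier and Sabourau proved that, for $\lambda\in(0,1)$, a closed orientable Riemannian surface of genus $g$ and area $g$ carries $[\lambda g]$ homologically independent loops of length at most $C_\lambda\log(g+1)$. We give a short self-contained proof, in which the surface is never cut and its metric is never changed. The constant improves from $2^{18}/(1-\lambda)$ to $30/\sqrt{1-\lambda}$. The same argument bounds each of the first $g$ loops and applies to non-orientable surfaces.
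\end{abstract}

\maketitle

\section{Introduction}

Fix the area of a closed orientable Riemannian surface and let its genus $g$ grow. The handles have less and less room, and some homologically nontrivial loops must become short. This note is about how many independent short loops there must be.

\medskip

Say the area equals $g$. M.~Gromov showed that some homologically nontrivial loop has length at most $\sim\log(g)$, and that some $g$ independent loops have length at most $\sim\sqrt g$, \emph{cf.}~\cite[2.C]{gro96} and \cite[1.2.D$'$]{gro83}. The surfaces of P.~Buser and P.~Sarnak~\cite{BS94} show that the logarithm is needed. The main theorem of F.~Balacheff, H.~Parlier and S.~Sabourau~\cite[Theorems~1.2 and~4.1]{BPS12} extends the logarithmic bound to any fixed proportion of $g$ loops. Our purpose is to give a simple proof of their theorem, which we state with the constant obtained here. Theirs is $2^{18}/(1-\lambda)$.

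\begin{theorem}\label{theo:A}
Suppose that $\eta:\N\to\N$ satisfies $\lambda:=\sup_g \eta(g)/g<1$. On any closed orientable Riemannian surface $M$ of genus $g\geq1$, one can find $\eta(g)$ homologically independent loops, each of length at most
$$
\frac{30}{\sqrt{1-\lambda}}\,\frac{\log(g+1)}{\sqrt g}\,\sqrt{\area(M)}.
$$
\end{theorem}

We obtain it from the following estimate, which contains both of Gromov's bounds as its extreme cases $k=1$ and $k=g$.

\begin{theorem}\label{theo:B}
Any closed orientable Riemannian surface $M$ of genus $g\geq 1$ carries homologically independent loops $\alpha_1,\ldots,\alpha_g$ with
\begin{equation}\label{eq:B}
\length(\alpha_k)\leq 10\,\frac{\log_2(2g-2k+3)}{\sqrt{g-k+1}}\,\sqrt{\area(M)}.
\end{equation}
\end{theorem}

The strategy of \cite{BPS12} is to build a graph on a net of the surface and to look for short circuits in it. The net is small only if its balls have large area, and most of the work goes into arranging this. The surface is cut along short nonseparating geodesics, and flat cylinders and special hyperbolic tori are attached. It is cut again along short separating loops and capped with hemispheres. Its metric is then changed by Gromov's regularization lemma~\cite[5.6.C$''$]{gro83}. Finally, loops are extracted with the girth inequality of Bollob\'as, Szemer\'edi and Thomason, and are carried back to $M$ using properties of minimal homology bases.

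To our knowledge, this has remained the only proof for arbitrary metrics. For translation surfaces, P.~Buser, A.~Dey, E.~Makover and B.~Muetzel~\cite{BDMM26} recently found another one, based on the duality between the Voronoi and Delaunay graphs of the cone points. For a single noncontractible loop, a logarithmic bound also follows from the ball comparison theorem of O.~Chodosh and N.~Vikman~\cite{CV26}, see~\cite{Li26}.

\medskip

Our proof needs no modification of the surface. Let $V\subset H_1(M;\Z_2)$ contain the classes of all short loops, and let $V^\perp$ be its orthogonal for the intersection form. A nearly shortest representative of a class in $V^\perp$ only passes through centers of balls of large area, except along components whose classes are already in $V$. A net on these centers therefore has few points, yet its graph captures all of $V^\perp$ modulo $V$. This space has dimension at least $2(g-\dim V)$. At the right scale the graph then has twice as many useful edges as vertices, and the elementary Moore bound gives a short loop outside $V$.

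The ingredients have known sources. The graph and its minimal subgraph come from~\cite[Section~2]{BPS12}. The area estimate is a two-dimensional form of L.~Guth's stability lemma~\cite{guth10}, which follows J.~Hebda's argument for surfaces~\cite{heb82} and was sharpened by K.~Nakamura~\cite{nak13}. Our contribution is to apply that estimate to all of $V^\perp$ and to count modulo $V$, which replaces both the surgeries and the regularization. Everything is proved below, apart from Poincar\'e duality, Sard's theorem, the coarea formula and the smoothing of Lipschitz functions. The other results of \cite{BPS12}, such as those on Jacobians and pants decompositions, are not treated here.

\section{A short loop outside a given subspace of homology}\label{sec:main}

Throughout, surfaces are connected, loops are piecewise smooth, and $B(x,r)$ is an open metric ball. We write $\Z_2=\Z/2\Z$ and $H=H_1(M;\Z_2)$, and denote by $[\gamma]$ the class of a loop $\gamma$ in $H$. The goal of this section is the following statement, in which $M$ need not be orientable.

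\begin{theorem}\label{theo:V}
Let $M$ be a closed Riemannian surface and let $V$ be a subspace of $H$ with
$$
h:=\tfrac12\dim H-\dim V>0.
$$
Then some loop $\alpha$ with $[\alpha]\notin V$ satisfies
$$
\length(\alpha)\leq 10\,\log_2(2h+1)\,\sqrt{\frac{\area(M)}{h}}.
$$
\end{theorem}

We first set up some vocabulary and prove two lemmas.

\begin{definition}
We denote by $V^\perp\subset H$ the orthogonal of $V$ for the mod~$2$ intersection form. By Poincar\'e duality, $\dim V^\perp=\dim H-\dim V$.

A \emph{multicurve} is a finite, possibly empty, union of disjoint simple loops. Every class in $H$ is represented by a multicurve: take loops in general position and resolve their crossings.

For $r>0$, we set
$$
X_r=\{x\in M\mid \area B(x,r)\geq r^2\}.
$$
\end{definition}

The first lemma adapts the argument of \cite{guth10}, including Gromov's curve-factoring trick recalled there.

\begin{lemma}\label{lem:area}
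Assume that $V$ contains the class of every loop of length at most $3r$. Then each class in $V^\perp$ is congruent modulo $V$ to a sum of classes of loops lying in $X_r$.
\end{lemma}

\begin{proof}
Any loop in a ball $B(x,r)$ has its class in $V$. Indeed, cutting it into arcs of length at most $r$ and joining their endpoints to $x$ writes it as a sum of loops of length at most $3r$.

Given a class in $V^\perp$, represent it by a multicurve $z$ whose length is within $r/2$ of the infimum over all such representatives. Let $\gamma$ be a component of $z$ with $[\gamma]\notin V$, and let $x\in\gamma$. It suffices to prove that $x\in X_r$.

Fix $\varepsilon\in(0,r/2)$. As $d(x,\cdot)$ is $1$-Lipschitz, there is a smooth function $f$ on $M$ with $|f-d(x,\cdot)|<\varepsilon$ and $|\nabla f|\leq1+\varepsilon$, \emph{cf.}~\cite{GW79}. For $t\in(\varepsilon,r-\varepsilon)$, the set $D_t=\{f\leq t\}$ satisfies
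$$
B(x,t-\varepsilon)\subset D_t\subset B(x,r).
$$
Since $[\gamma]\notin V$, the loop $\gamma$ leaves $B(x,r)$. Following it from $x$ in both directions, we get
\begin{equation}\label{eq:inside}
\length(z\cap D_t)\geq 2(t-\varepsilon).
\end{equation}

By Sard's theorem, for almost every $t$ the set $D_t$ is a compact surface whose boundary $f^{-1}(t)$ misses the corners of $z$ and is transverse to $z$. A generic loop in $D_t$ crosses $z$ an even number of times, because its class is in $V$ and $[z]\in V^\perp$. Hence the regions of $D_t\setminus z$ can be colored black and white so that the color changes across $z$. Exchanging the colors if needed, we may assume that the closure $\beta$ of the black part of $\partial D_t$ has at most half the length of $\partial D_t$.

The black regions have total boundary $(z\cap D_t)\cup\beta$. So $(z\setminus D_t)\cup\beta$ is a multicurve homologous to $z$ mod~$2$, and the choice of $z$ gives
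$$
\length(z\cap D_t)\leq\length(\beta)+\frac r2\leq\frac12\length(\partial D_t)+\frac r2 .
$$
With \eqref{eq:inside}, this yields $\length(\partial D_t)\geq4(t-\varepsilon)-r$. By the coarea formula,
$$
(1+\varepsilon)\area B(x,r)\geq\int_\varepsilon^{r-\varepsilon}\big(4(t-\varepsilon)-r\big)\,dt.
$$
As $\varepsilon\to0$, the right-hand side tends to $2r^2-r^2=r^2$. Thus $x\in X_r$.
\end{proof}

The second lemma is a crude form of the classical Moore bound. Our graphs have no loops or multiple edges, and a \emph{circuit} is a simple closed path.

\begin{lemma}\label{lem:moore}
A graph with $n\geq1$ vertices and at least $2n$ edges contains a circuit with at most $2\log_2(2n)$ edges.
\end{lemma}

\begin{proof}
Delete vertices of degree at most $2$, one at a time, for as long as possible. There remain at least twice as many edges as vertices, so we never get down to a single vertex. We thus reach a nonempty subgraph in which all degrees are at least $3$.

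Let $m$ be the integer with $n<2^m\leq2n$. In this subgraph, at least $2^m$ non-backtracking walks of $m$ steps start at a given vertex, so two of them have the same endpoint. Their union is not a tree, and hence contains a circuit with at most $2m$ edges.
\end{proof}

It remains to put the two lemmas together.

\begin{proof}[Proof of Theorem~\ref{theo:V}]
Set
$$
r=\sqrt{\area(M)/h}\qquad\text{and}\qquad L=10\,r\log_2(2h+1).
$$
Since $2h$ is a positive integer, $L\geq10r$. Suppose, for a contradiction, that $V$ contains the class of every loop of length at most $L$.

\medskip

\noindent\emph{Step 1. A graph with at most $h$ vertices.}
Let $P$ be a maximal subset of $X_r$ whose points are at mutual distance at least $2r$. The balls $B(p,r)$ with $p\in P$ are disjoint and have area at least $r^2$, so
$$
|P|\leq\area(M)/r^2=h.
$$
By maximality, every point of $X_r$ is within $2r$ of $P$.

Let $\Gamma$ be the graph on $P$ in which two distinct points are adjacent when their distance is at most $5r$. Map $\Gamma$ to $M$ by sending each edge to a minimizing segment. This induces a linear map
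$$
\psi:H_1(\Gamma;\Z_2)\longrightarrow H/V.
$$

\medskip

\noindent\emph{Step 2. The rank of $\psi$ is at least $2h$.}
Let $c$ be a loop in $X_r$. Cut it at cyclically ordered points $y_1,\ldots,y_m$ into arcs of length at most $r$, and choose $p_i\in P$ within $2r$ of $y_i$. Consecutive points $p_i$, $p_{i+1}$ are equal or adjacent, so they define a closed walk in $\Gamma$. Join each $y_i$ to $p_i$ by a minimizing segment. Then $c$ and the image of the walk differ by a sum of $m$ quadrilaterals, each of length at most
$$
r+2r+5r+2r=10r\leq L.
$$
The classes of these quadrilaterals are in $V$, so $[c]+V$ is in the image of $\psi$.

By Lemma~\ref{lem:area}, this image therefore contains $(V^\perp+V)/V$, whose dimension is at least
$$
\dim V^\perp-\dim V=\dim H-2\dim V=2h.
$$

\medskip

\noindent\emph{Step 3. A short circuit.}
Among the subgraphs of $\Gamma$ with vertex set $P$ on whose homology $\psi$ has the same image, let $\Gamma_1$ have the fewest edges. No circuit $\sigma$ of $\Gamma_1$ lies in the kernel of $\psi$. Otherwise we could delete an edge of $\sigma$, since adding $\sigma$ to a mod~$2$ cycle through that edge removes the edge and does not change the value of $\psi$.

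By Steps 1 and 2, the graph $\Gamma_1$ has at most $h$ vertices and at least $2h$ edges. Lemma~\ref{lem:moore} provides a circuit in $\Gamma_1$ with at most $2\log_2(2h)$ edges. Its image in $M$ is a loop of length at most $10\,r\log_2(2h)\leq L$ whose class is not in $V$. This is the desired contradiction.
\end{proof}

\section{Families of independent loops}\label{sec:families}

We now choose loops one after another with Theorem~\ref{theo:V}. Note that elements of a free abelian group whose reductions mod~$2$ are independent are themselves independent over $\Z$. Indeed, a nontrivial relation, divided by the greatest common divisor of its coefficients, stays nontrivial mod~$2$.

\begin{proof}[Proof of Theorem~\ref{theo:B}]
Let $k\leq g$, and suppose that $\alpha_1,\ldots,\alpha_{k-1}$ have been chosen and are independent in $H$. Apply Theorem~\ref{theo:V} to their span $V$, for which $h=g-k+1$. We get a loop $\alpha_k$ satisfying \eqref{eq:B} with $[\alpha_k]\notin V$. The resulting $g$ loops are independent in $H$, hence in the free abelian group $H_1(M;\Z)$.
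\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:A}]
Take the first $\eta(g)$ loops of Theorem~\ref{theo:B}. For $1\leq k\leq\eta(g)\leq\lambda g$, we have
$$
g-k+1\geq(1-\lambda)g\qquad\text{and}\qquad 2g-2k+3\leq(g+1)^2.
$$
Since $20/\log2<30$, the bound follows from \eqref{eq:B}.
\end{proof}

\begin{remark}
The non-orientable version, \emph{cf.}~\cite[Remarks~3.2 and~4.3]{BPS12}, is obtained in the same way. Let $M$ be a connected sum of $g$ projective planes and assume $\lambda<\frac12$. Then $H_1(M;\Z)\simeq\Z^{g-1}\oplus\Z_2$ and $\dim H=g$. Let $\tau\in H$ be the reduction of the torsion class. For $k\leq\eta(g)$, choose $\alpha_k$ outside the span of $\tau,[\alpha_1],\ldots,[\alpha_{k-1}]$. Here $h=\frac g2-k$ lies between $(\frac12-\lambda)g$ and $\frac g2$. The loops are independent in $H_1(M;\Z)$ modulo torsion, and they satisfy the bound of Theorem~\ref{theo:A} with $\sqrt{1-2\lambda}$ in place of $\sqrt{1-\lambda}$.
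\end{remark}

Summing \eqref{eq:B} also improves \cite[Corollary~4.4]{BPS12}, where the total length of $g$ independent loops is bounded by a constant times $g^{3/4}\sqrt{\log(g)}\sqrt{\area(M)}$.

\begin{corollary}
Any closed orientable Riemannian surface $M$ of genus $g\geq1$ carries $g$ homologically independent loops of total length at most
$$
20\,\sqrt g\,\log_2(2g+1)\,\sqrt{\area(M)}.
$$
\end{corollary}

\begin{proof}
Add the inequalities \eqref{eq:B} and use $\sum_{h=1}^g h^{-1/2}\leq2\sqrt g$.
\end{proof}

The order of this bound is attained by the Buser--Sarnak surfaces~\cite{BS94}, which have area $4\pi(g-1)$ and on which every homologically nontrivial loop has length at least $\sim\log(g)$.

\end{document}
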